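\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GH}{\mathcal{G}_H(\bm{\ell},\bm{u})}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Approximate Sampling and Counting of Hypergraphs\\ with Balanced Degree Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the subhypergraphs of a host hypergraph in which every degree lies in a prescribed interval centered at half of the host degree. These are the low-discrepancy colorings in the setting of Beck and Fiala. Algorithms based on the local lemma can sample and count them only if the intervals are longer than the square root of the degrees. We show that the length need not depend on the degrees. Our results hold for every host of bounded rank that contains a near-regular spanning subhypergraph with small codegrees. The rest of the host is arbitrary, and no expansion is assumed. For such hosts we give a polynomial-time almost uniform sampler when the intervals have at least polylogarithmic length. We also give a polynomial-time approximate counter for intervals of \emph{every} positive common length, including length one. Both achieve any inverse polynomial error. In contrast, deciding feasibility on these hosts is NP-complete for length zero, and also for any fixed length if the intervals are not centered. The proofs turn the discrete problem into the integration of a log-concave function, in one way for long intervals and in another for short ones.
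\end{abstract}

\section{Introduction}

Random graphs with prescribed degrees are the standard null model of network analysis. When degrees are only known approximately, one prescribes an interval for each of them. Amanatidis and Kleer \cite{AK} gave the first efficient sampler and counter for this model, for near-regular intervals. For graphs with exact degrees the main questions have since been answered. The switch chain mixes rapidly for every degree sequence \cite{FQW,OAIswitch}, and the approximation scheme for perfect matchings \cite{OAIpm} covers subgraphs of any host graph through Tutte's reduction.

If interactions involve three or more nodes, the network is a hypergraph. The interactions that are possible form a \emph{host} hypergraph, and the task is to sample its subhypergraphs under degree constraints; see \cite{Petrovic}. Matching theory is then no longer available, and even deciding whether a degree sequence can be realized is NP-complete \cite{Deza}. This gives intervals a second role besides modeling uncertainty, since they might make the problem tractable.

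Amanatidis and Kleer close their paper by suggesting that sufficiently long intervals could be handled by resampling violated constraints, as in the Lov\'asz local lemma. Such methods apply to hypergraphs too. However, they need each constraint to hold with probability close to one for a random set of edges. At a vertex of degree $d$ the interval must therefore be longer than $\sqrt d$. Below this length a typical set of edges violates a constant fraction of the constraints, and soon almost all of them. We ask how short the intervals can really be.

\subsection{Our contributions}

Let $H=(V,E)$ be a hypergraph with $n\ge2$ vertices and \emph{rank} $k$, meaning that its edges are distinct nonempty sets of at most $k$ vertices. Let $d_v$ be the degree of $v$. For integers $0\le\ell_v\le u_v\le d_v$, define
\[
\GH=\{F\subseteq E:\ \ell_v\le\deg_F(v)\le u_v\text{ for all }v\in V\}.
\]
The \emph{length} of the interval at $v$ is $b_v=u_v-\ell_v$. The intervals are \emph{balanced} if $\ell_v+u_v=d_v$ for all $v$. In that case $\GH$ is the set of red-blue colorings of $E$ in which the numbers of red and blue edges at each $v$ differ by at most $b_v$. Our only assumption on the host is the following.

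\begin{definition}\label{def:spread}
$H$ is \emph{$D$-spread} if there are weights $\omega_e\in[0,1/D]$ such that $1\le\sum_{e\ni v}\omega_e\le2$ for all $v$, and $\sum_{e\ni v,v'}\omega_e\le1/D$ for all $v\ne v'$.
\end{definition}

If $D\le\Delta$, all degrees lie in $[\Delta,2\Delta]$, and any two vertices share at most $\Delta/D$ edges, then $H$ is $D$-spread. Examples are complete hypergraphs, regular linear hypergraphs, and the hosts whose subhypergraphs are multiway binary tables. The property is preserved when edges are added, so degrees and codegrees can be very uneven. In particular, for $k\ge 2$ and polylogarithmic $D$, \emph{every} host becomes $D$-spread with high probability once $n\,\mathrm{polylog}(n)$ random edges are added.

Throughout, $k$ is fixed, $0<\epsilon\le1/2$, and $\lambda=\log(n/\epsilon)$. An \emph{efficient counter} returns $|\GH|$ up to a factor $1\pm\epsilon$ with probability at least $3/4$. An \emph{efficient sampler} has an output within total variation distance $\epsilon$ of the uniform distribution on $\GH$. Both run in time polynomial in $n$ and $1/\epsilon$. Our main result is as follows.

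\begin{theorem}\label{thm:main}
There is a constant $C=C(k)$ with the following property. If $H$ is $\lambda^C$-spread and the intervals are balanced, with all lengths in $[b,2b]$ for some $b\ge1$, then $\GH$ is nonempty and has an efficient counter.
\end{theorem}

The range $[b,2b]$ leaves room for the parity condition $b_v\equiv d_v \pmod 2$. Theorem \ref{thm:main} follows from the next two results, whose ranges overlap.

\begin{theorem}[Long intervals]\label{thm:long}
There is a constant $C_1=C_1(k)$ such that, if $H$ is $\lambda^{C_1}$-spread and the intervals are balanced with $b_v\ge\lambda^{C_1}$ for all $v$, then $\GH$ is nonempty and has an efficient sampler and an efficient counter.
\end{theorem}

For $\theta\in\R^V$ write $\theta_e=\sum_{v\in e}\theta_v$. Let $\kappa_B(t)=\frac{\sin(Bt/2)}{B\sin(t/2)}$ be the normalized Dirichlet kernel.

\begin{theorem}[Short intervals]\label{thm:short}
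There is a constant $C_2=C_2(k)$ such that, if $H$ is $(b\lambda)^{C_2}$-spread and the intervals are balanced with $1\le b_v\le b$ for all $v$, then for $\delta=1/(400kb)$,
\[
|\GH|=\big(1\pm e^{-\Omega(\lambda^2)}\big)\,2^{|E|}\prod_v\frac{b_v+1}{2\pi}\int_{[-\delta,\delta]^V}\prod_{e}\cos\frac{\theta_e}2\,\prod_v\kappa_{b_v+1}(\theta_v)\,d\theta .
\]
The integrand is positive and log-concave on this cube, and $\GH$ has an efficient counter.
\end{theorem}

Neither positive length nor balance can be dropped from Theorem \ref{thm:main}.

\begin{proposition}\label{prop:hard}
Fix $b\ge0$. For $\Omega(\sqrt n)$-spread hosts of rank $3$, and intervals of length $b$ that have $d_v/2$ as an endpoint, it is NP-complete to decide whether $\GH$ is nonempty.
\end{proposition}

For $b=0$ these intervals are balanced. So, on spread hosts, the balanced problem changes from hard to easy between length zero and length one.

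\begin{remark}
The error $\epsilon$ enters our hypotheses through $\lambda$. Polylogarithmic assumptions therefore cover every $\epsilon\ge n^{-\log n}$, but not arbitrarily small $\epsilon$ on a fixed instance. In this respect the algorithms are slightly weaker than an FPAUS or an FPRAS.
\end{remark}

\subsection{Related work}

For the complete host, Dyer, Greenhill, Kleer, Ross and Stougie \cite{DGKRS} sample hypergraphs with given degrees under a sparsity condition. Asymptotic formulas are known for near-regular sequences \cite{KLW}, and Fourier methods give formulas for hosts that are highly symmetric or well conditioned \cite{BH,KLP}. Hoberg and Rothvoss \cite{HR} use Fourier analysis to bound the discrepancy of random set systems. Theorem \ref{thm:short} starts from the same kind of integral. We cannot approximate it by a Gaussian integral, because small errors at the $n$ vertices accumulate and the incidence matrix may be singular.

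For general hosts, the strongest results we know are the recent counting and sampling local lemmas \cite{LWYZZ,JMP,Ach}. They are optimal for general constraints, but here they require $b_v\gg\sqrt{d_v}$. Kannan and Vempala \cite{KV} sample lattice points of a polytope by rounding continuous samples, which also needs slack larger than $\sqrt{d_v}$. In discrepancy theory, a \emph{single} coloring with discrepancy independent of the degrees can be found efficiently \cite{BF,GFL}, and Guo, Spielman and Zhang \cite{GSZ} obtain subgaussian colorings from an Ising model. These algorithms do not target the uniform distribution on solutions. To our knowledge, no sampler or counter was known for hosts of rank $k\ge3$ without symmetry or expansion once $b_v=o(\sqrt{d_v})$.

Several of our ingredients have precedents. Leaving some variables unassigned, so that the residual problem splits into small components, goes back to Beck \cite{Beck} and was brought to counting by Moitra \cite{Moitra}. Bauerschmidt and Bodineau \cite{BB} obtain a log-concave measure from a spin system by Gaussian convolution, under a bound on the norm of the interaction. Mikulincer and Sohn \cite{MS} treat Ising models with one large negative eigenvalue. Passing to the sum and difference of two copies is the classical duplication trick of statistical mechanics \cite{Lebowitz}.

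\subsection{Outline}

Section \ref{sec:prelim} contains the preliminaries and Section \ref{sec:overview} an overview of the proofs. Section \ref{sec:lc} proves a symmetrization inequality and deduces a log-concavity property of degree sequences. Theorems \ref{thm:long} and \ref{thm:short} are proved in Sections \ref{sec:long} and \ref{sec:short}. The appendices contain a one-dimensional lemma and the proof of Proposition \ref{prop:hard}.

\section{Preliminaries}\label{sec:prelim}

Implicit constants depend only on $k$. A $D$-spread host has $D\le|E|\le n^k$. Hence, if $C_1$ and $C_2$ are large, our hypotheses force $\lambda$ to be larger than any given constant, and we assume this throughout. A quantity is \emph{polynomial} if it is $e^{O(\lambda)}$, and \emph{negligible} if it is $e^{-\Omega(\lambda\log\lambda)}$. We write $x\lesssim y$ if $x\le(1+\zeta)y$ for a negligible $\zeta$, and $x\approx y$ if $x\lesssim y\lesssim x$. These relations survive products of $n$ factors.

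\subsection{Log-concave functions}

The Pr\'ekopa--Leindler inequality \cite{Prekopa} states that if $f_1,f_2,f_3\ge0$ are measurable on $\R^n$ and $f_3(\frac{x+y}2)^2\ge f_1(x)f_2(y)$ for all $x,y$, then $(\int f_3)^2\ge\int f_1\int f_2$. It implies that marginals and convolutions of log-concave functions are log-concave. Products and minima of log-concave functions are log-concave as well. If $f$ is even and log-concave, then $f(ty)\ge f(y)$ for $0\le t\le1$.

\begin{theorem}[\cite{ApK,LV}]\label{thm:LV}
Let $K$ be a convex body with a membership oracle and $[-1/S,1/S]^n\subseteq K\subseteq[-S,S]^n$. Let $f$ be log-concave on $K$, with an evaluation oracle and $|\log f|\le S$. In time polynomial in $n$, $S$ and $1/\epsilon$, one can sample within total variation distance $\epsilon$ of the density proportional to $f$ on $K$, and estimate $\int_Kf$ up to a factor $1\pm\epsilon$ with probability $9/10$.
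\end{theorem}

This can be done by a Metropolis walk and annealing, which use $f$ only in acceptance probabilities and empirical averages. It therefore suffices to evaluate $f$ with a small inverse polynomial relative error and failure probability. For the same reason, $f$ may be replaced by any $f'\approx f$.

\subsection{Glauber dynamics}

The Glauber dynamics for a distribution on a discrete cube resamples one uniformly chosen coordinate given the others. We use the following case of the spectral independence theorem.

\begin{theorem}[\cite{ALO}]\label{thm:ALO}
Let $\pi$ have full support on $\{\pm\frac12\}^N$. Suppose that $\Var(c\cdot z)\le\frac43\sum_ic_i^2\Var(z_i)$ for all $c\in\R^N$, both under $\pi$ and after conditioning on the values of any set of coordinates. Then the Glauber dynamics has spectral gap at least $\frac1N\prod_{j=1}^{N-1}(1-\frac1{3j})\ge\frac1{2N^2}$.
\end{theorem}

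\subsection{Degree intervals and spread hypergraphs}

Encode $F\subseteq E$ by the \emph{signs} $z_e=\frac12$ for $e\in F$ and $z_e=-\frac12$ otherwise. For a vector $z$ indexed by any set of edges, let $(Az)_v=\sum_{e\ni v}z_e$. For balanced intervals, $F\in\GH$ if and only if $|(Az)_v|\le b_v/2$ for all $v$. When all edges have signs, $(Az)_v\in\Z+b_v/2$.

\begin{lemma}\label{lem:spread}
Let $H$ be $D$-spread.
\begin{enumerate}
\item[(a)] Every vertex $v$ lies in at least $D/k$ edges, called its \emph{petals}, that pairwise intersect only in $v$.
\item[(b)] Let $\lambda^2\le L\le M\le D/4$. With negligible failure probability one can find, in polynomial time, disjoint sets $R,R'\subseteq E$ such that all degrees in $R$ lie in $[L,8L]$, all degrees in $R'$ lie in $[M,8M]$, and any two vertices share at most $\lambda$ edges of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose the petals greedily. Each one rules out edges at $v$ of total weight at most $k/D$. For (b), find the weights by linear programming. Independently put each edge $e$ in $R$ with probability $2L\omega_e$, in $R'$ with probability $2M\omega_e$, and otherwise in neither. The degree bounds follow from Chernoff's inequality. The number of edges of $R$ containing a given pair has mean at most $1$, so it exceeds $\lambda$ with probability at most $(e/\lambda)^\lambda$.
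\end{proof}

\section{Proof approach overview}\label{sec:overview}

The approach of \cite{AK} rests on the fact that the number of graphs is roughly log-concave as a function of the degree sequence, which is read off from an enumeration formula. There is no such formula for a general host. We show instead that the degree sequence of a random subhypergraph has an essentially log-concave density once Gaussian noise of standard deviation $\lambda$ is added to each degree (Proposition \ref{prop:smooth}). This noise cannot simply be ignored, since it can change the count by a factor exponential in $n/\mathrm{polylog}(n)$.

\subsection{Proving Theorem \ref{thm:long}}

We obtain the noise from the host itself. We hide a sparse set $R$ of edges and average over their signs. At each vertex this produces binomial noise, which we split into a Gaussian part, a rounding error and a log-concave remainder. The splitting cannot be done at all vertices at once, because hidden edges are shared. It can be done on a set of vertices that induces small components in $R$, and only the vertices whose degrees are near an end of their interval need it.

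Each set with small components gives a log-concave relaxation of the problem. Their minimum is one log-concave model, defined also where the components are large. Its symmetry lets us show that large components are exponentially unlikely, and this in turn shows that the model is accurate.

\subsection{Proving Theorem \ref{thm:short}}

For short intervals every degree is near an end, so we work with the Fourier integral instead. We cut the torus into small boxes and compare each of them directly with the box at the origin, without evaluating either integral. The loss in this comparison is measured by an energy. A point of low energy is determined by very few of its coordinates, so there are few boxes of low energy, and their total contribution is negligible.

\section{Log-concavity of smoothed degree sequences}\label{sec:lc}

\subsection{A symmetrization inequality}

\begin{lemma}\label{lem:sym}
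Let $Q_0=[-\delta,\delta]^V$, and let $Q$ be a box with sides of length at most $2\delta$. Let $\Phi$ be continuous on $\R^V$ and nonnegative on $Q_0$. If
\[
|\Phi(\alpha+\phi)\Phi(\alpha-\phi)|\le e^{-2t}\,\Phi(\phi)^2\qquad\text{for all }\alpha\in Q,\ \phi\in Q_0,
\]
then $\int_Q|\Phi|\le e^{-t}\int_{Q_0}\Phi$.
\end{lemma}

\begin{proof}
Let $f_1(x)=|\Phi(x)|\one_Q(x)$, $f_2(y)=f_1(-y)$ and $f_3=e^{-t}\Phi\one_{Q_0}$. If $x\in Q$ and $-y\in Q$, then $\alpha=\frac{x-y}2\in Q$ and $\phi=\frac{x+y}2\in Q_0$. So the Pr\'ekopa--Leindler inequality applies.
\end{proof}

\begin{lemma}\label{lem:trig}
Let $\|a\|$ be the distance from $a\in\R$ to $2\pi\Z$, and let $B\ge2$ be an integer. Then
\begin{align}
|\cos(a+t)\cos(a-t)|&\le e^{-\sin^2a}\cos^2t&&\text{for }|t|\le\pi/6,\label{eq:cos}\\
|\kappa_B(a+t)\kappa_B(a-t)|&\le e^{-\|a\|^2/200}\kappa_B(t)^2&&\text{for }|t|\le1/(200B).\label{eq:dir}
\end{align}
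Moreover, $\kappa_B$ is positive and log-concave on $(-2\pi/B,2\pi/B)$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:cos} equals $|\cos^2t-\sin^2a|$. If $\sin^2a\le\cos^2t$, this is at most $(1-\sin^2a)\cos^2t$. Otherwise it is at most $\sin^2t\le\frac13\cos^2t$.

The product formula for the sine gives $\log\kappa_B(x)=-\sum_{j\ge1}c_j(B^{2j}-1)x^{2j}$ for $|x|<2\pi/B$, with all $c_j>0$ and $c_1=1/24$. This proves log-concavity. For \eqref{eq:dir} we may assume $|a|\le\pi$. If $|a|\le2/B$, then $(a+t)^{2j}+(a-t)^{2j}\ge2a^{2j}+2t^{2j}$ bounds the left side by $\kappa_B(a)^2\kappa_B(t)^2\le e^{-a^2/4}\kappa_B(t)^2$. Otherwise $\|a\pm t\|\ge1/B$. The series gives $|\kappa_B|\le e^{-1/32}$ on $[1/B,2\pi/B]$, and $|\kappa_B(x)|\le\pi/(Bx)\le1/2$ on $[2\pi/B,\pi]$. So the left side is at most $e^{-1/16}$. This suffices, as $\kappa_B(t)\ge1-B^2t^2/8$.
\end{proof}

\subsection{Gaussian smoothing}

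Fix any $E'\subseteq E$ and put $\sigma=\lambda$. Let $z$ be uniform on $\{\pm\frac12\}^{E'}$, and let $g\sim N(0,\sigma^2I)$ be an independent vector in $\R^V$. Let $p$ be the density of $Az+g$. It is an even function. The law of $z$ given $Az+g=y$ is
\[
\pi_y(z)\propto\exp\big(-|Az-y|^2/(2\sigma^2)\big).
\]

\begin{proposition}\label{prop:smooth}
There is a negligible $\zeta$ such that $p(y)e^{-\zeta|y|^2}$ is log-concave. If $|y|$ and $1/\xi$ are polynomial, then in polynomial time one can sample within distance $\xi$ of $\pi_y$, and estimate $p(y)$ with relative error $\xi$ and failure probability $\xi$.
\end{proposition}

\begin{proof}
Let $z,z'$ be independent samples from $\pi_y$, and put $\bar z=\frac{z+z'}2$ and $x=\frac{z-z'}2$. The pair has weight $\exp(-(|A\bar z-y|^2+|Ax|^2)/\sigma^2)$. Condition on $\bar z$, which fixes the set $I=\{e:z_e\ne z'_e\}$. Then $x$ vanishes outside $I$. On $I$ it has the law on $\{\pm\frac12\}^I$ proportional to $\exp(-|Ax|^2/\sigma^2)$, which does not depend on $y$. Write $\E_I$ for expectation under this law, and define
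\[
\Phi_I(\theta)=e^{-\sigma^2|\theta|^2/4}\prod_{e\in I}\cos(\theta_e/2).
\]
Take $\delta=1/k$ and tile $\R^V$ by the boxes $2\delta\tau+Q_0$, $\tau\in\Z^V$. By \eqref{eq:cos}, Lemma \ref{lem:sym} applies to such a box with $t=\sigma^2\delta^2|\tau|^2/4$. Summing over $\tau\ne0$ gives, for every $I$,
\begin{equation}\label{eq:outside}
\int_{\R^V\setminus Q_0}(1+|\theta|^2)\,|\Phi_I|\le e^{-\Omega(\lambda^2)}\int_{Q_0}\Phi_I .
\end{equation}
For $\theta\sim N(0,2\sigma^{-2}I)$ and $a,s\in\R^V$ we have
\[
e^{-|s|^2/\sigma^2}=\E\,e^{i\theta\cdot s},\qquad (a\cdot s)^2e^{-|s|^2/\sigma^2}=\E\Big[\Big(\frac{\sigma^2|a|^2}2-\frac{\sigma^4(a\cdot\theta)^2}4\Big)e^{i\theta\cdot s}\Big].
\]
Put $s=Ax$ and average over uniform signs $x$. Since $\Phi_I>0$ on $Q_0$, \eqref{eq:outside} yields
\begin{equation}\label{eq:var1}
\E_I(a\cdot Ax)^2=\frac{\sigma^2|a|^2}2-\frac{\sigma^4}4\,\frac{\int(a\cdot\theta)^2\Phi_I}{\int\Phi_I}\le\Big(\frac{\sigma^2}2+e^{-\Omega(\lambda^2)}\Big)|a|^2 .
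\end{equation}
Now $\Cov_{\pi_y}(z)=2\E[xx^{T}]$ and $\nabla^2\log p(y)=\sigma^{-4}(\Cov_{\pi_y}(Az)-\sigma^2I)$. So \eqref{eq:var1} proves the first claim.

In the same way, for $c\in\R^I$,
\[
\E_I(c\cdot x)^2\int\Phi_I=-\int e^{-\sigma^2|\theta|^2/4}\,\frac{d^2}{dt^2}\Big|_{t=0}\prod_{e\in I}\cos\frac{\theta_e+tc_e}2\,d\theta .
\]
On $Q_0$ the integrand, including the minus sign, equals
\[
\tfrac14\Phi_I(\theta)\Big(\sum_ec_e^2\sec^2\tfrac{\theta_e}2-\big(\sum_ec_e\tan\tfrac{\theta_e}2\big)^2\Big)\le\tfrac{1.3}4|c|^2\,\Phi_I(\theta).
\]
Elsewhere its absolute value is at most $\sum_{e,e'}|c_ec_{e'}\Phi_{I\setminus\{e,e'\}}|$. This part is negligible relative to $|c|^2\int\Phi_I$, by \eqref{eq:outside} and because $\Phi_{I\setminus\{e,e'\}}\le2\Phi_I$ on $Q_0$. Hence $\E_I(c\cdot x)^2\le|c|^2/3$. As $\PP(e\in I)=2\Var(z_e)$, we get
\[
\Var_{\pi_y}(c\cdot z)\le\tfrac43\sum_ec_e^2\Var_{\pi_y}(z_e)\qquad\text{for all }c\in\R^{E'}.
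\]
Conditioning on some signs only changes $E'$ and $y$, so Theorem \ref{thm:ALO} applies. Since $\log(1/\min\pi_y)$ is polynomial, the Glauber dynamics mixes in polynomial time. The same closure under conditioning makes the problem self-reducible, so $p(y)$ can be estimated by the standard reduction \cite{JVV}.
\end{proof}

\section{Sampling and counting with long intervals}\label{sec:long}

We use the parameters
\[
\sigma=\lambda,\qquad r=\lceil\lambda^2\rceil,\qquad L=\lceil\lambda^{20}\rceil,\qquad w=\lceil\lambda/\log L\rceil,\qquad M=L^{200k}.
\]
Choose $C_1$ so that $\lambda^{C_1}\ge M^3$, and take $R$ and $R'$ from Lemma \ref{lem:spread}(b). The edges of $R$ are \emph{hidden}, and those of $E'=E\setminus R$ are \emph{visible}. We keep the notation $z,g,p$ of Section \ref{sec:lc} for this $E'$, and write $s=Az$ and $y=s+g$.

Two vertices are \emph{adjacent} if they share a hidden edge. In this section, components and connected sets refer to this graph. Its degrees are at most $8kL$, so it has at most $n(8ekL)^j\le nL^{1.1j}$ connected sets of size $j$. A set $U\subseteq V$ is \emph{admissible} if each of its components has at most $w$ vertices. Note that $L^w$ is polynomial and at least $e^\lambda$.

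For uniformly random hidden signs $z^R$, and $U\subseteq V$, define
\[
G_U(s)=\PP\big(|s_v+(Az^R)_v|\le b_v/2\text{ for all }v\in U\big),\qquad G=G_V .
\]
Then $|\GH|=2^{|E|}\,\E G(s)$, and the visible signs of a uniform element of $\GH$ have law proportional to $G(Az)$.

\subsection{A log-concave model}

The next lemma splits a binomial variable into Gaussian noise, a rounding error and a log-concave part. It is proved in Appendix \ref{app:deconv}.

\begin{lemma}\label{lem:deconv}
Let $L/2\le m\le8L$ and $a=\lambda\sqrt m$. For $x\in\Z+m/2$, let $\beta(x)$ be the probability that $m$ uniform signs sum to $x$. There is an even probability density $q$ with $-5/m\le(\log q)''\le-1/m$ and the following properties. For independent $X\sim q$ and $g_0\sim N(0,\sigma^2)$, put $\tilde\beta(x)=\PP(|g_0|\le r,\ |X+g_0-x|\le\frac12)$. Then
\begin{enumerate}
\item[(i)] $\tilde\beta(x)\gtrsim\beta(x)$ for all $x$, and $\tilde\beta(x)\approx\beta(x)$ for $|x|\le3a/2$;
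\item[(ii)] $q(x')\ge\beta(x)/2$ whenever $|x'-x|\le r+1$;
\item[(iii)] $\PP(|X|>a)$ is negligible.
\end{enumerate}
At arguments of polynomial size, $q$ can be evaluated to any inverse polynomial relative error in polynomial time.
\end{lemma}

Let $m_v=\deg_R(v)-r$, and let $q_v$ and $a_v$ be given by the lemma for $m=m_v$. Let $X_v\sim q_v$ be independent of each other and of everything else.

Let $U$ be admissible. A vertex $v\in U$ lies in at most $w\lambda\le r$ hidden edges that contain another vertex of $U$. Set aside $m_v$ of its other hidden edges, and let $\eta_v$ be the sum of the signs of the remaining $r$. The joint law of $(\eta_v)_{v\in U}$ does not depend on which edges are set aside. A choice that is valid for $U$ is valid for its subsets. Define
\[
\rho_U(y)=\PP\Big(|y_v+X_v+\eta_v|\le\frac{b_v+1}2\text{ for all }v\in U\Big).
\]
Then $\rho_U$ is even, it can only decrease when $U$ grows, and it is the product of $\rho_W$ over the components $W$ of $U$. Call $v$ \emph{deep} for $y$ if $|y_v|\le b_v/2-L$.

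\begin{lemma}\label{lem:rho}
Let $U$ be admissible, and let $s$ be a possible value of $Az$.
\begin{enumerate}
\item[(a)] $\rho_U$ is log-concave.
\item[(b)] If $U'$ is obtained from $U$ by removing vertices that are deep for $y$, then $\rho_U(y)\approx\rho_{U'}(y)$.
\item[(c)] If $\|g\|_\infty\le r$, then $\rho_U(s+g)\ge2^{-|U|}G_U(s)$.
\item[(d)] $\E_g[\rho_U(s+g);\,\|g\|_\infty\le r]\gtrsim G_U(s)$. The reverse inequality $\lesssim$ holds if the conditions $|X_v|\le a_v$, $v\in U$, are added to the event that defines $\rho_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $|U|\le w$. The vector $X+\eta$ has density $\E_\eta\prod_vq_v(x_v-\eta_v)$. The Hessian of its logarithm is the conditional mean of the diagonal matrix with entries $(\log q_v)''(x_v-\eta_v)$, plus the conditional covariance of the vector with entries $(\log q_v)'(x_v-\eta_v)$. The first term is at most $-I/(8L)$. Each entry of the vector ranges over an interval of length at most $10r/L$, so the second term has norm at most $100wr^2/L^2<1/(8L)$. The density is thus log-concave, and so is its convolution with the indicator of a box.

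(b) The condition at a deep vertex holds whenever $|X_v|\le a_v$. This event is independent of the conditions on $U'$, and fails with negligible probability.

(c), (d) Condition on $\eta$. Let $\mathcal X_v$ be the set of $x\in\Z+m_v/2$ with $|s_v+\eta_v+x|\le b_v/2$. The edges set aside for different vertices are distinct and do not affect $\eta$, so
\[
G_U(s)=\E_\eta\prod_{v\in U}\sum_{x\in\mathcal X_v}\beta_v(x).
\]
Since $s_v+\eta_v+x\in\Z+b_v/2$, the condition at $v$ in $\rho_U(s+g)$ says exactly that $X_v+g_v$ is within $\frac12$ of a point of $\mathcal X_v$. Now (c) follows from Lemma \ref{lem:deconv}(ii), and (d) from Lemma \ref{lem:deconv}(i) and the fact that $\PP(|g_v|>r)$ is negligible.
\end{proof}

Let $K_0$ be the box given by $|y_v|\le b_v/2+10L$ for all $v$. The model is defined by
\[
\rho(y)=\one_{K_0}(y)\min_{U\text{ admissible}}\rho_U(y),\qquad \tilde Z=\E\,\rho(s+g)=\int p\rho .
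\]
Let $\nu$ be the law of $(z,g)$ reweighted by $\rho(s+g)/\tilde Z$. Under $\nu$, the vector $y$ has density $p\rho/\tilde Z$, and given $y$ the signs $z$ have law $\pi_y$. By Proposition \ref{prop:smooth} and Lemma \ref{lem:rho}(a), $p\rho\approx f$ for an even log-concave function $f$. By Lemma \ref{lem:rho}(b),
\begin{equation}\label{eq:nodeep}
\rho(y)\approx\min\{\rho_U(y):U\text{ is admissible and has no deep vertex}\}\qquad\text{for }y\in K_0 .
\end{equation}

\subsection{Few degrees are near the ends of their intervals}

Call $v$ \emph{outer} for $y$ if $|y_v|\ge b_v/2-10L$. The two lemmas of this subsection are where balance is needed.

\begin{lemma}\label{lem:outer}
For every $B\subseteq V$, $\ \nu(\text{all vertices of $B$ are outer})\le L^{-10|B|}$.
\end{lemma}

\begin{proof}
Assume $B\ne\emptyset$, and select each vertex of $B$ independently with probability $1/(4k)$. Given that $v$ is selected, Markov's inequality shows that with probability at least $1/2$, at least half of its edges in $R'$ contain no other selected vertex. So there is a set $B_0\subseteq B$ with $|B_0|\ge|B|/(8k)$ such that each $v\in B_0$ lies in a set $E_v$ of $\lceil M/2\rceil$ edges of $R'$ that meet $B_0$ only in $v$. Let $B^+$ consist of $B$ and all vertices of these edges. Then $|B^+|\le kM|B|$.

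Let $S\subseteq\R^{B^+}$ be the set of restrictions of those $y\in K_0$ for which all of $B$ is outer. Put $t=1-100/M^2$. Up to $\approx$, the marginal density of $y_{B^+}$ is even and log-concave. Hence
\begin{equation}\label{eq:shrink}
\nu(y_{B^+}\in S)\le2t^{-|B^+|}\,\nu(y_{B^+}\in tS)\le2^{|B|+1}\,\nu(y_{B^+}\in tS).
\end{equation}
Since $b_v\ge M^3$, every point of $tS$ satisfies $|y_v|\le b_v/2-40M$ for all $v\in B^+$.

Condition on $g$ and on all visible signs outside $\bigcup_vE_v$, and suppose that the event $y_{B^+}\in tS$ still has positive probability. The remaining signs affect only the coordinates in $B^+$, each by at most $8M$. So all of $B^+$ is deep for every choice of these signs. By \eqref{eq:nodeep}, their conditional law is within a factor $2$ of uniform.

Under the uniform law, the $y_v$ with $v\in B_0$ are independent shifted binomials, with point probabilities at most $\sqrt{2/M}$. The event $y_{B^+}\in tS$ confines each of them to two intervals of length $20L$. Therefore $\nu(y_{B^+}\in tS)\le2(60L/\sqrt M)^{|B|/(8k)}$. Together with \eqref{eq:shrink} and $M=L^{200k}$, this proves the lemma.
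\end{proof}

Let $\rho^{(v)}$ be defined like $\rho$, but with the minimum taken over admissible sets avoiding $v$, and with no bound on $|y_v|$. Then $\rho\le\rho^{(v)}$, and $\rho^{(v)}$ does not depend on $y_v$.

\begin{lemma}\label{lem:drop}
The ratio $\E\,\rho^{(v)}(s+g)/\tilde Z$ is polynomial.
\end{lemma}

\begin{proof}
At least half of the expectation comes from $|g_v|\le r$, and hence from $|y_v|\le Y:=|E|+r$. On this region $p\rho^{(v)}$ is even and log-concave up to $\approx$, and so is its marginal in $y_v$. Thus at least a $1/(2Y)$ fraction of its integral comes from $|y_v|\le1$. There $v$ is deep, so $\rho^{(v)}\approx\rho$.
\end{proof}

\subsection{Accuracy of the model}

Let $\tilde G(s)=\E_g\,\rho(s+g)$. The law of $z$ under $\nu$ is proportional to $\tilde G(Az)$.

\begin{proposition}\label{prop:accurate}
$\E\,|G(s)-\tilde G(s)|\le e^{-2\lambda}\tilde Z$.
\end{proposition}

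\begin{proof}
Let $G^-(s)=\E_g[\rho(s+g);\,\|g\|_\infty\le r]$. Then
\[
\E|\tilde G-G^-|\le\sum_v\PP(|g_v|>r)\,\E\,\rho^{(v)}(s+g),
\]
which is negligible relative to $\tilde Z$ by Lemma \ref{lem:drop}. It remains to compare $G$ with $G^-$.

Given $s$, let $N=\{v:|s_v|>b_v/2-5L\}$. Let $B=B(s)$ be the union of the components of $N$ with more than $w$ vertices, and let $N'=N\setminus B$. The hidden edges contribute at most $4L$ in absolute value at any vertex, so $G(s)=G_{N'}(s)G_B(s)$. If $\|g\|_\infty\le r$, then for $y=s+g$ the vertices of $N$ are outer and all other vertices are deep.

\emph{An upper bound on $G$.} Suppose $G(s)>0$ and $\|g\|_\infty\le r$. Then $y\in K_0$. For every admissible $U$, Lemma \ref{lem:rho}(b) and (c) give
\[
\rho_U(y)\approx\rho_{U\cap N'}(y)\,\rho_{U\cap B}(y)\ge\rho_{N'}(y)\,2^{-|B|}G_B(s).
\]
Take the minimum over $U$, average over $g$, and apply Lemma \ref{lem:rho}(d) to $N'$. This gives
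\begin{equation}\label{eq:dom}
G(s)\lesssim2^{|B(s)|}\,G^-(s)\qquad\text{for all }s.
\end{equation}

\emph{Large components.} We sum over the possible nonempty sets $B$, each of which is a union of connected sets of size greater than $w$. By Lemma \ref{lem:outer},
\[
\frac{\E[2^{|B(s)|}G^-(s);\,B(s)\ne\emptyset]}{\tilde Z}\le\sum_B(2L^{-10})^{|B|}\le\exp\Big(\sum_{j>w}nL^{-8j}\Big)-1\le e^{-6\lambda}.
\]
By \eqref{eq:dom}, the values of $s$ with $B(s)\ne\emptyset$ contribute at most $3e^{-6\lambda}\tilde Z$ to $\E|G-G^-|$.

\emph{Small components.} Suppose $B(s)=\emptyset$. Then \eqref{eq:dom} gives $G\lesssim G^-$. Conversely, $N$ is admissible, so $\rho\le\one_{K_0}\rho_N$. Split the event defining $\rho_N$ according to whether $|X_v|\le a_v$ for all $v\in N$. The part where this holds is bounded by Lemma \ref{lem:rho}(d). For $\|g\|_\infty\le r$, the part where it fails at $v$ is at most
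\[
\PP(|X_v|>a_v)\,\one_{K_0}(y)\,\rho_{N\setminus\{v\}}(y)\lesssim\PP(|X_v|>a_v)\,\rho^{(v)}(y),
\]
by Lemma \ref{lem:rho}(b). Hence $G^-(s)\lesssim G(s)+\zeta\sum_v\E_g\,\rho^{(v)}(s+g)$ for a negligible $\zeta$. By Lemma \ref{lem:drop}, the values of $s$ with $B(s)=\emptyset$ contribute a negligible multiple of $\tilde Z$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thm:long}]
We restrict the model to a convex body on which $\rho$ is easy to evaluate. Let $\psi_v(y)=\max\{0,|y_v|-b_v/2+10L\}$, and put
\[
K=\Big\{y\in K_0:\ \sum_{v\in W}\psi_v(y)\le9Lw\text{ for every connected set $W$ of size }w\Big\}.
\]
This body is convex, contains $[-1,1]^V$, and has polynomially many constraints. On $K_0$ we have $\psi_v\le20L$, and $\psi_v=0$ unless $v$ is outer. So a violated constraint has more than $9w/20$ outer vertices. By Lemma \ref{lem:outer},
\begin{equation}\label{eq:K}
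\nu(y\notin K)\le nL^{1.1w}\,2^w\,L^{-4.5w}\le e^{-2\lambda}.
\end{equation}

A vertex that is not deep has $\psi_v>9L$. Hence, for $y\in K$, the set $U(y)$ of such vertices is admissible, and $\rho(y)\approx\rho_{U(y)}(y)$ by \eqref{eq:nodeep}. On a component of $U(y)$, the vector $\eta$ takes at most $(r+1)^w$ values, and its law is found by dynamic programming over the hidden edges. Given $\eta$, we only need one-dimensional integrals of the densities $q_v$. With Proposition \ref{prop:smooth}, we can therefore evaluate $p\rho$ on $K$ to any inverse polynomial relative error. Also, $|\log(p\rho)|$ is polynomial on $K$. So Theorem \ref{thm:LV} applies. We run all subroutines with error $\epsilon/10$.

The counter returns $2^{|E|}$ times an estimate of $\int_Kp\rho$. It is correct by \eqref{eq:K} and Proposition \ref{prop:accurate}. The latter also shows that $\GH\ne\emptyset$. The sampler has three steps.
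\begin{enumerate}
\item Sample $y$ from the density proportional to $p\rho$ on $K$.
\item Sample the visible signs $z$ from $\pi_y$, and put $s=Az$.
\item If $B(s)\ne\emptyset$ or $G(s)=0$, report failure. Otherwise sample the hidden signs uniformly among those that satisfy all constraints.
\end{enumerate}
In the last step, only the constraints in $N$ can fail, and different components of $N$ share no hidden edge. Each component is handled exactly by dynamic programming over its hidden edges, with at most $(8L+1)^w$ states.

By \eqref{eq:K} and Proposition \ref{prop:accurate}, the law of $z$ is within $\epsilon/2$ of the law of the visible signs of a uniform element of $\GH$. Under the latter law, $G(s)>0$ always, and $B(s)\ne\emptyset$ has probability $O(e^{-6\lambda})$. So the output is within $\epsilon$ of uniform.
\end{proof}

\section{Counting with short intervals}\label{sec:short}

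Put $\Phi(\theta)=\prod_e\cos(\theta_e/2)\prod_v\kappa_{b_v+1}(\theta_v)$. We have $(b_v+1)\kappa_{b_v+1}(t)=\sum_je^{-ijt}$, where $j$ runs from $-b_v/2$ to $b_v/2$ in unit steps. Fourier inversion therefore gives
\begin{equation}\label{eq:fourier}
|\GH|=2^{|E|}\prod_v\frac{b_v+1}{2\pi}\int_{[-\pi,\pi]^V}\Phi .
\end{equation}
The function $|\Phi|$ is defined on the torus $(\R/2\pi\Z)^V$, and so is the \emph{energy}
\[
\Gamma(\alpha)=\sum_e\|\alpha_e\|^2+\sum_v\|\alpha_v\|^2 .
\]
Let $\delta=1/(400kb)$ and $Q_0=[-\delta,\delta]^V$. By Lemma \ref{lem:trig}, $\Phi$ is positive and log-concave on $Q_0$. Since $\sin^2(x/2)\ge\|x\|^2/\pi^2$, Lemmas \ref{lem:sym} and \ref{lem:trig} show that every box $Q$ with sides of length at most $2\delta$ satisfies
\begin{equation}\label{eq:cell}
\int_Q|\Phi|\le\exp\Big(-\frac1{400}\min_Q\Gamma\Big)\int_{Q_0}\Phi .
\end{equation}
The second sum in $\Gamma$ is available only because $b_v\ge1$.

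\subsection{Points of low energy have short descriptions}

Put $h=\delta/2$, $\xi=h^3/(12800k)$ and $p_0=\xi^2/\lambda^2$. The spread assumption implies $b\le n^k$, so $1/\xi$ is polynomial. By Lemma \ref{lem:spread}(a), if $C_2$ is large we can fix $P\ge2kp_0^{-k}$ petals at each vertex.

We choose a random \emph{key} as follows. Let $S$ contain each vertex independently with probability $p_0$. A petal $e$ of $v$ is \emph{usable} if $e\setminus\{v\}\subseteq S$. The petals of $v$ are usable independently, each with probability at least $p_0^{k-1}$. By Chernoff's inequality, except with negligible probability, every vertex has at least $p_0^{k-1}P/2$ usable petals. In that case we call the key \emph{valid}, and choose a uniformly random usable petal $e(v)$ for each $v$. For a point $\alpha$ of the torus, let
\[
X(\alpha)=\{v\in S:\|\alpha_v\|>\xi\}\cup\{v:\|\alpha_{e(v)}\|>\xi\}.
\]
The \emph{code} of $\alpha$ lists the vertices $v\in X(\alpha)$, each with the value of $\alpha_v\in[-\pi,\pi)$ rounded to a multiple of $\xi$.

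\begin{lemma}\label{lem:code}
Given a valid key, the code of $\alpha$ determines every coordinate of $\alpha$ up to distance $k\xi$. If $\Gamma(\alpha)\le t$, then with probability at least $1/2$ the key is valid and $|X(\alpha)|\le8t/\lambda^2$.
\end{lemma}

\begin{proof}
The coordinates in $X(\alpha)$ are known up to $\xi$. So are the other coordinates in $S$, since they are within $\xi$ of $0$. For any $v\notin X(\alpha)$, the value $\alpha_v$ is within $\xi$ of $-\sum_{v'\in e(v)\setminus\{v\}}\alpha_{v'}$, and all these $v'$ lie in $S$. This proves the first claim.

If $\Gamma(\alpha)\le t$, then at most $t/\xi^2$ vertices have $\|\alpha_v\|>\xi$, and at most $t/\xi^2$ edges have $\|\alpha_e\|>\xi$. For a valid key, the expected number of vertices that choose a given edge is at most $2k/(p_0^{k-1}P)\le p_0$. Hence $\E[|X(\alpha)|;\text{ key valid}]\le2p_0t/\xi^2=2t/\lambda^2$. Markov's inequality completes the proof.
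\end{proof}

\subsection{Summing over the torus}

A small set in the torus can meet exponentially many cells of a fixed grid, so we use a random grid. For each $v$ independently, choose $c_v$ uniformly in $[h,2h]$. Cut the $v$th circle at the points $\pm(c_v+jh)$, $j=0,1,\dots$, that lie in $(-\pi,\pi)$. The resulting closed arcs have length at most $4h=2\delta$, and their products are the \emph{cells}. The \emph{central} cell $\prod_v[-c_v,c_v]$ is contained in $Q_0$. Let $\mathcal N(t)$ be the number of other cells on which the minimum of $\Gamma$ is at most $t$.

\begin{lemma}\label{lem:cells}
We have $\mathcal N(t)=0$ for $t<\lambda^2/8$, and $\E\,\mathcal N(t)\le2e^{t/800}$ for all $t$.
\end{lemma}

\begin{proof}
If $\Gamma(\alpha)<\lambda^2/8$, then for some valid key the code of $\alpha$ is empty, as is the code of $0$. So $\|\alpha_v\|\le2k\xi<h$ for all $v$, and $\alpha$ lies only in the central cell.

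For a valid key, let $\mathcal A$ be the set of all $\alpha$ with $\Gamma(\alpha)\le t$ and $|X(\alpha)|\le8t/\lambda^2$. For an invalid key, let $\mathcal A=\emptyset$. Choose the key independently of the grid. By Lemma \ref{lem:code}, each cell counted by $\mathcal N(t)$ meets $\mathcal A$ with probability at least $1/2$. It thus suffices to show that, for each fixed key, the expected number of cells meeting $\mathcal A$ is at most $e^{t/800}$.

The points of $\mathcal A$ have at most $(8n/\xi)^{8t/\lambda^2}\le e^{t/1600}$ different codes. Fix one of these codes, and a point $\alpha\in\mathcal A$ that has it. All points with this code lie in a product of arcs of length $2k\xi$ that contains $\alpha$. If $\|\alpha_v\|\le h/2$, the $v$th arc contains no cut point. There are at most $4t/h^2$ other coordinates, and in each of them the expected number of cut points in the arc is at most $2k\xi/h$. By independence, the expected number of cells met by the product is at most
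\[
(1+2k\xi/h)^{4t/h^2}\le e^{8k\xi t/h^3}=e^{t/1600}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
For every grid, the noncentral cells cover the complement of $Q_0$ in the torus. By \eqref{eq:cell} and Lemma \ref{lem:cells}, summing over integers $t$,
\[
\frac{\int_{[-\pi,\pi]^V\setminus Q_0}|\Phi|}{\int_{Q_0}\Phi}\le\sum_{t\ge\lambda^2/8}e^{-(t-1)/400}\,\E\,\mathcal N(t)=e^{-\Omega(\lambda^2)}.
\]
With \eqref{eq:fourier}, this gives the formula. The counter applies Theorem \ref{thm:LV} to $\Phi$ on $Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $C=\max\{C_1,(C_1+2)C_2\}$. If $b\ge\lambda^{C_1}$, apply Theorem \ref{thm:long}. Otherwise $(2b\lambda)^{C_2}\le\lambda^C$, and Theorem \ref{thm:short} applies with $2b$ in place of $b$.
\end{proof}

\section{Discussion and future directions}

The constants $C_1$ and $C_2$, and the degrees of the polynomials in the running times, are large. The algorithms establish tractability and are not meant to be practical.

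The main question left open is whether Theorem \ref{thm:long} holds for \emph{all} hosts of bounded rank. This would be a full counting version of the Beck--Fiala theorem, up to polylogarithmic factors. Proposition \ref{prop:smooth} already holds for all hosts. The spread assumption is used only to find the sets $R$ and $R'$.

We also do not know how to sample when the intervals have constant length. The usual reduction from sampling to counting fixes edges one at a time, which destroys the balance. It would be interesting to know whether the chain that adds and deletes single edges works here from a suitable starting state. Finally, Proposition \ref{prop:hard} leaves room for positive results on unbalanced intervals under further assumptions, for example on the expansion of the host.

\appendix

\section{Missing proof from Section \ref{sec:long}}\label{app:deconv}

\begin{proof}[Proof of Lemma \ref{lem:deconv}]
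Let $Y$ be the sum of $g_0$, conditioned on $|g_0|\le r$, and an independent uniform variable on $[-\frac12,\frac12]$. Put $Tf(x)=\E f(x-Y)$. Then $\tilde\beta\approx Tq$. We invert $T$ on the bulk of $\beta$, and then attach heavier tails.

Extend $\beta$ analytically using the Gamma function. With $\Psi$ denoting the trigamma function,
\[
(\log\beta)''(x)=-\Psi(m/2+1+x)-\Psi(m/2+1-x).
\]
This equals $-(4+o(1))/m$ for complex $|x|\le5a$. Since $\Psi(t)\ge1/t$ for $t>0$, it is at most $-3/m$ for all real $|x|\le m/2$. On the disc $|x|\le5a$ we get $|(\log\beta)'|\le25\lambda/\sqrt m$. So within this disc, $|\beta|$ changes by a bounded factor over distances up to $t_0=\sqrt m/\lambda$.

For $0\le t\le t_0$, let $\Omega_t$ be the complex $t$-neighborhood of $[-4a,4a]$, and let $\|f\|_t=\sup_{\Omega_t}|f/\beta|$. Put $J=\lceil\lambda\rceil$ and $\tau=t_0/(2J+2)$, which exceeds $2(r+1)$. For $f$ analytic on $\Omega_t$ and $t\ge\tau$, Cauchy's estimate for $f'$ gives
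\[
\|(I-T)f\|_{t-\tau}\le\gamma\|f\|_t,\qquad\text{where }\gamma=O(r/\tau)=O(\lambda^{-6}).
\]
Define $q_0=\sum_{j=0}^J(I-T)^j\beta$. It is even, and real on the real axis. On $\Omega_{t_0/2}$ we have
\[
q_0=(1+O(\gamma))\beta,\qquad Tq_0=\beta-(I-T)^{J+1}\beta=(1+O(\gamma^{J+1}))\beta,
\]
and $\gamma^{J+1}$ is negligible. By Cauchy's estimates again, the first two derivatives of $\log(q_0/\beta)$ on $[-4a,4a]$ are $O(\gamma\lambda/\sqrt m)$ and $O(\gamma\lambda^2/m)$. Hence $-5/m\le(\log q_0)''\le-3/m$ there.

Let $q=q_0$ on $[-2a,2a]$. Outside this interval, continue $\log q$ as a $C^1$ function with second derivative $-1/m$. Then $q\ge q_0$ on $[-4a,4a]$. It follows that $Tq\approx\beta$ for $|x|\le3a/2$, and $Tq\gtrsim\beta$ for $|x|\le3a$. If $|x|\le3a$ and $|x'-x|\le r+1$, then also $q(x')\ge q_0(x')=(1+o(1))\beta(x)$.

On $[2a,m/2]$, the function $\log(q/\beta)$ has second derivative at least $2/m$. At $2a$ its value is $o(1)$ and its slope is $o(1/\sqrt m)$. So it is at least $x^2/(10m)$ for $3a\le|x|\le m/2$. A shift of at most $r+1$ changes $\log q$ there by $O(r|x|/m)=o(x^2/m)$. Thus $q(x')\ge2\beta(x)$ in this range, and hence $Tq\ge\beta$. For $|x|>m/2$ the probability $\beta(x)$ is zero. This proves (i) and (ii), apart from normalization.

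An even density with $(\log q)''\le-1/m$ gives mass at most $2e^{-\lambda^2/2}$ to $\{|x|>a\}$, which is (iii). Together with $\int q=\sum_{x\in\Z+m/2}Tq(x)$, this shows that $\int q\approx1$. So we may normalize $q$ without affecting (i) or (ii).

Finally, $q_0$ is a linear combination of $\beta,T\beta,\dots,T^J\beta$ with coefficients at most $2^{J+1}$ in absolute value. These functions and their derivatives can be computed to the required accuracy by iterated one-dimensional quadrature.
\end{proof}

\section{Hardness for length zero and for unbalanced intervals}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Membership in NP is clear. We reduce from 3-SAT if $b\ge1$, and from not-all-equal 3-SAT if $b=0$ \cite{Schaefer}. By repeating clauses, we may assume that every variable occurs at least twice.

We first build a \emph{core}. For a variable with $j$ occurrences, take a cycle with edges $x_1,\bar x_1,\dots,x_j,\bar x_j$, and label its vertices alternately $+$ and $-$. For each clause $c$, take a vertex $c$ with label $+$, and the edge $\{c\}$. If the $i$th occurrence of a variable is in $c$, add the vertex $c$ to the edge $x_i$ or $\bar x_i$, according to the sign of the literal. The core has rank $3$, and its degrees are $2$ or $4$.

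Let $\Delta\ge2b$ be even and of the same order as the number of core vertices. To each core vertex $a$, attach its own copy of $K_{\Delta,\Delta}$, with sides $X_a\ni a$ and $Y_a$. The weights $1/\Delta$ on these new edges show that the host is $\Delta$-spread, and $\Delta=\Omega(\sqrt n)$. If $a$ has label $+$, give the vertices $v\in X_a$ the intervals $[d_v/2,d_v/2+b]$, and the vertices $v\in Y_a$ the intervals $[d_v/2-b,d_v/2]$. If $a$ has label $-$, exchange these two forms.

Let $t_a$ be the sum of the signs of the core edges at $a$. The bipartite edges cancel in
\[
t_a=\sum_{v\in X_a}(Az)_v-\sum_{v\in Y_a}(Az)_v .
\]
So a feasible solution has $t_a\ge0$ for label $+$ and $t_a\le0$ for label $-$, and $t_a=0$ if $b=0$. On a variable cycle, the sums of $t_a$ over the two labels are equal. Hence all these $t_a$ vanish, the signs alternate around the cycle, and they define a truth value. A clause with $i$ true literals has $t_c\in\{i-1,i-2\}$, depending on the sign of $\{c\}$. Feasibility thus forces $i\ge1$, and $i\in\{1,2\}$ if $b=0$.

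Conversely, a satisfying assignment gives core signs with $t_a=0$ on the cycles and $0\le t_c\le\min\{1,b\}$ at the clauses. Adding a $\Delta/2$-regular subgraph of each $K_{\Delta,\Delta}$ gives an element of $\GH$.
\end{proof}

\end{document}
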